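\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dG}{d\Gamma}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dHF}{d_{\mathrm{HF}}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Optimal Convergence Rates for Fermionic Mean-field Dynamics with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ fermions in $\R^3$ with pair interaction $\pm N^{-\beta}|x|^{-s}$, $\beta=1-s/3$, which is the large volume scaling of Petrat and Pickl. The singularity is not cut off, and the initial state is an arbitrary Slater determinant with bounded kinetic energy per particle. For all $0<s<6/5$ we prove that the Hartree equations approximate the one-particle density matrix in trace norm with error $O(N^{-\beta})$, and that this rate is optimal. For the Hartree-Fock equations we prove the optimal rate $N^{-1}$ when $s<11/10$, and we show that this rate fails for $11/10<s<6/5$. For Coulomb interaction the optimal rates are thus $N^{-2/3}$ and $N^{-1}$. The best rates known before were $N^{-1/6}$ under the same hypothesis and $N^{-1/2}$ for more regular data. We also derive the Hartree equations, with a weaker rate, for all $s<2$.
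\end{abstract}

\textbf{MSC class:} 35Q40, 35Q55, 81Q05, 82C10

\section{Introduction}

Mean-field equations replace the dynamics of many interacting particles by a nonlinear one-body evolution. Once such an equation has been derived, one would like to know the true size of its error. For fermions there are two natural candidates, the Hartree and the Hartree-Fock equations, and upper and lower error bounds are both needed to tell them apart.

We consider antisymmetric normalized solutions $\psi^t\in L^2(\R^{3N})$ of
\begin{equation}\label{schr}
i\partial_t\psi^t=H\psi^t,\qquad H=-\sum_{j=1}^N\Delta_j+\sum_{i<j}v(x_i-x_j),
\end{equation}
where $H$ is defined as a form sum and
\begin{equation}\label{scaling}
v(x)=\pm\lambda|x|^{-s},\qquad \lambda=N^{-\beta},\qquad \beta=1-s/3,\qquad 0<s<2.
\end{equation}
For an operator $Z$ on $L^2(\R^3)$ with kernel $Z(x,y)$ we write
\[
\rho_Z(x)=Z(x,x),\qquad V_Z=v*\rho_Z,\qquad X_Z(x,y)=v(x-y)Z(x,y).
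\]
The Hartree-Fock equations for $N$ orthonormal orbitals are
\begin{equation}\label{hf}
i\partial_t\varphi_j^t=(-\Delta+V_{p^t}-X_{p^t})\varphi_j^t,\qquad p^t=\sum_{j=1}^N|\varphi_j^t\ra\la\varphi_j^t|.
\end{equation}
Dropping the exchange term $X$ gives the fermionic Hartree equations
\begin{equation}\label{hartree}
i\partial_t\tilde\varphi_j^t=(-\Delta+V_{\tilde p^t})\tilde\varphi_j^t,\qquad \tilde p^t=\sum_{j=1}^N|\tilde\varphi_j^t\ra\la\tilde\varphi_j^t|.
\end{equation}
We always take $\tilde\varphi_j^0=\varphi_j^0$, and the only condition on these orbitals is
\begin{equation}\label{kin}
\sum_{j=1}^N\|\nabla\varphi_j^0\|^2\le AN.
\end{equation}

\subsection{The Density $\propto1$ Regime}

Condition \eqref{kin} forces the particles to occupy a volume at least of order $N$. In such a volume the coupling \eqref{scaling} makes the interaction energy of order $N$. This scaling was introduced by Petrat and Pickl \cite{PP}. Their main result \cite[Thm.~2.1]{PP} gives convergence to \eqref{hartree} in trace norm at rate $N^{-1/2}$ for $s<3/5$. For $s<6/5$ it gives a slower rate, provided the singularity is cut off. For the full Coulomb potential it gives $N^{-1/2}$ under an a priori regularity assumption on the Hartree solution.

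Two later works treat the Coulomb case. Bach, Breteaux, Petrat, Pickl and Tzaneteas \cite{BBPPT} derived \eqref{hf} under \eqref{kin} alone, with rate $N^{-1/6}$. Petrat \cite{P} obtained $N^{-1/2}$ for both equations when $\sum_j\|\nabla^4\varphi_j^0\|^2\le CN$. He notes that this rate can be improved in the presence of a cutoff, and leaves open whether it can be improved without one.

Other scalings have their own literature. The coupling $N^{-1}$ is treated in \cite{BGGM,FK}, the semiclassical regime for example in \cite{BPS,PRSS,CLS}, and a strongly interacting dense regime in \cite{HMP}. We do not consider those here.

We determine the optimal rate for the Hartree equations in the whole range $0<s<6/5$ of \cite{PP}, with no cutoff and no regularity beyond \eqref{kin}. We also determine, up to the endpoint, for which of these $s$ the Hartree-Fock error is of order $N^{-1}$. Petrat and Pickl asked for scaling limits in which the exchange term improves the approximation. Our results show that their own scaling is one.

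\subsection{Outline}

The theorems are stated in Section~\ref{sec:main} and the method is described in Section~\ref{sec:method}. Section~\ref{sec:prelim} collects one-body estimates. The upper bounds for $s<6/5$ are proved in Sections~\ref{sec:count} to \ref{sec:hf}, the lower bounds in Section~\ref{sec:lower}, and the result for $s<2$ in Section~\ref{sec:two}.

\section{Main Results}\label{sec:main}

Let $\gamma^t$ be the one-particle density matrix of $\psi^t$, normalized by $\tr\gamma^t=N$. We measure the errors by
\[
\dH(t)=N^{-1}\|\gamma^t-\tilde p^t\|_{\tr},\qquad \dHF(t)=N^{-1}\|\gamma^t-p^t\|_{\tr}.
\]
These are the distances used in \cite{PP,BBPPT,P}. All results hold for both signs of $v$.

\begin{theorem}\label{thm:upper}
Let $0<s<6/5$ and $A,T>0$. There is $C=C(s,A,T)$ such that the following holds for all $N$, all orthonormal $\varphi_1^0,\dots,\varphi_N^0$ satisfying \eqref{kin}, $\psi^0=\bigwedge_j\varphi_j^0$, and all $t\in[0,T]$.
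\begin{enumerate}[(a)]
\item For the Hartree equations, $\dH(t)\le CN^{-\beta}$.
\item For the Hartree-Fock equations,
\[
\dHF(t)\le\begin{cases}CN^{-1},&0<s<11/10,\\ CN^{-\beta-1/8},&11/10\le s<6/5.\end{cases}
\]
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} See Sections~\ref{sec:count} to \ref{sec:hf}.

\begin{theorem}\label{thm:lower}
Let $0<s<6/5$. There are $A,c,t_0>0$, depending only on $s$, such that the following holds for each $t\in(0,t_0]$.
\begin{enumerate}[(a)]
\item For all large $N$ there are initial data as in Theorem~\ref{thm:upper} with
\[
\dH(t)\ge c\,t\,N^{-\beta}.
\]
\item For each $K\ge2$ and all large $N$ there are initial data as in Theorem~\ref{thm:upper} with
\[
\dHF(t)\ge c\,t^2K^{2s-11/5}N^{-1}.
\]
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} See Section~\ref{sec:lower}.

\medskip\noindent\textbf{Remarks.}
\begin{enumerate}
\item Part (a), and part (b) with $K=2$, show that the rates $N^{-\beta}$ and $N^{-1}$ are optimal. Since $A$ does not depend on $K$, letting $K\to\infty$ shows that the bound $\dHF\le CN^{-1}$ is false for $11/10<s<6/5$.
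\item In the whole range, the Hartree-Fock error is smaller by a power of $N$ than the worst case Hartree error. We do not determine the optimal Hartree-Fock rate for $s\ge11/10$.
\item The upper bounds, including Theorem~\ref{thm:two} below, remain true with an external potential that is bounded in $W^{1,\infty}$ uniformly in $N$. Such a potential enters the proofs only through energy conservation and Lemma~\ref{lem:flow}(a).
\end{enumerate}

The last theorem allows stronger singularities, and initial states that are only close to a Slater determinant. We do not claim that its exponents are optimal. For $s>2$ the attractive Hamiltonian is not bounded below.

\begin{theorem}\label{thm:two}
Let $0<s<2$ and assume \eqref{kin}. Let $\psi^0$ be any normalized antisymmetric state with $\tr(-\Delta\gamma^0)\le AN$. Then, with $C=C(s,A,T)$ and for $t\in[0,T]$,
\[
\dH(t)\le C\Big(\dH(0)^{\frac{2-s}{2(2+s)}}+N^{-\frac{2-s}{3(4+s)}}\Big).
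\]
\end{theorem}

\noindent\emph{Proof.} See Section~\ref{sec:two}.

\section{Exposition of the Method}\label{sec:method}

Let $q^t=1-p^t$. The operator $\cN=\sum_jq_j^t$ counts the particles outside the Hartree-Fock orbitals, and $N^{-1}\la\psi^t,\cN\psi^t\ra$ is the counting functional $\alpha_n$ of \cite{Pi,PP}. Our first step is the following.

\begin{proposition}\label{prop:count}
Under the assumptions of Theorem~\ref{thm:upper}, for every $m\in\mathbb N$ there is $C_m=C_m(s,A,T)$ with
\begin{equation}\label{moments}
\la\psi^t,\cN^m\psi^t\ra\le C_m.
\end{equation}
Moreover, $\dHF(t)\le CN^{-1}$ if $s<3/5$, and $\dHF(t)\le CN^{-\beta-1/8}$ if $3/5\le s<6/5$.
\end{proposition}

The moments are controlled with powers of the truncated weights of \cite{PP,BBPPT}. The passage to the trace norm uses that the parity of $\cN$ is almost conserved. This idea is known for bosons \cite{CLeeS,MPP} and for fermions with regular interactions \cite{BPS}. We also use the particle-hole formalism of \cite{BPS}. The singularity of $v$ is handled by averaging in time with Strichartz estimates.

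The second step compares \eqref{hf} with \eqref{hartree}. The trace norm of a perturbation of $p$ does not prevent its density from concentrating. We therefore use stronger unitarily invariant norms, which give more weight to the largest singular values. Cwikel's inequality shows that the linearized equation is stable in these norms (Lemma~\ref{lem:linear}). This yields the rate $N^{-\beta}$.

The third step gives the rate $N^{-1}$ for $3/5\le s<11/10$. The variance of the field felt by a particle is typically of order $N^{-1}$, but \eqref{kin} allows it to be much larger near dense clusters. We show that the wave function of an excited particle has, up to a small error, half a derivative in a weak Schatten class (Lemma~\ref{lem:structure}). An $L^3$ bound on the variance is then enough, and \eqref{kin} provides it for $s\le11/10$.

The example in Theorem~\ref{thm:lower}(b) explains this threshold. Most orbitals have a component of small amplitude $1/K$ near a dense cluster. The fluctuating field of the cluster destroys a fraction of order $K^{2s-6/5}/N$ of the coherence of these components, an effect that the Hartree-Fock equations miss.

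\section{Notation and Preliminaries}\label{sec:prelim}

Constants $C$ depend only on $s,A,T$ and on fixed exponents. Time integrals without limits run over $[0,T]$, and we often omit the time index. We set
\[
\Lambda=(1-\Delta)^{1/2},\quad v_x=v(x-\cdot),\quad \rho=\rho_p,\quad V=V_p,\quad X=X_p,\quad \delta=\gamma-p.
\]
Let $U(t,\tau)$ be the propagator of $h=-\Delta+V-X$, and $\tilde U(t,\tau)$ that of $-\Delta+V_{\tilde p}$. For a family $g=(g_j)$ we write $\rho_g=\sum_j|g_j|^2$. HLS stands for the Hardy-Littlewood-Sobolev inequality.

\subsection{Regularization and Energy Bounds}

By the Young and Sobolev inequalities,
\[
\|(v*(f_1f_2))f_3\|\le C\|v\|_{L^{3/2}+L^\infty}\|f_i\|\prod_{k\ne i}\|f_k\|_{H^1}\qquad(i=1,2,3).
\]
Hence \eqref{hf} and \eqref{hartree} are locally well posed in $H^1$, and globally so by the energy bound \eqref{energy} below.

Let $v_\varepsilon=\pm\lambda(|x|^2+\varepsilon^2)^{-s/2}$. At fixed $N$ we have $v_\varepsilon\to v$ in $L^{3/2}+L^\infty$ as $\varepsilon\to0$. The corresponding orbitals converge in $L^2$ by the estimate above and Gronwall's lemma, and the Hamiltonians converge in the resolvent sense. It therefore suffices to prove all estimates for $v_\varepsilon$, uniformly in small $\varepsilon$. We do so and write $v$ for $v_\varepsilon$. Thus
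\[
|v|\le\lambda|x|^{-s},\qquad|\nabla v|\le s\lambda|x|^{-s-1}.
\]
All interactions are now bounded, so the time derivatives below are justified in the interaction picture.

We use the Lieb-Thirring inequality \cite{LT} and the fermionic Hardy inequality \cite[Thm.~1]{FHLS}:
\begin{equation}\label{lt}
\int\rho_Z^{5/3}\le C\tr(-\Delta Z),\qquad\sum_{i<j}|x_i-x_j|^{-2}\le CN^{1/3}\sum_j(-\Delta_j).
\end{equation}
The first holds for $0\le Z\le1$, and the second on antisymmetric functions. By HLS, $\iint\rho(x)\rho(y)|x-y|^{-2}\le CN^{1/3}\int\rho^{5/3}$. Also $|v|\le N^{-1}(\kappa N^{2/3}|x|^{-2}+C_\kappa)$ for every $\kappa>0$. For each of the three dynamics the modulus of the interaction energy is therefore at most half the kinetic energy plus $CN$. Energy conservation gives
\begin{equation}\label{energy}
\tr\Lambda^2Z\le CN,\qquad\|\rho_Z\|_r^r\le CN\quad(1\le r\le5/3),\qquad Z\in\{\gamma^t,p^t,\tilde p^t\}.
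\end{equation}
Splitting at $|x|=N^{1/3}$ and using H\"older's inequality, as in \cite[Lemma~8.1]{PP}, we get
\begin{equation}\label{field}
\big\||\cdot|^{-a}*\rho\big\|_\infty\le CN^{1-a/3}\qquad(0<a<6/5).
\end{equation}
Finally, Hardy's inequality $\||x|^{-a}f\|\le C\||\nabla|^af\|$, $0\le a<3/2$, shows that $\|\Lambda^{-b}v_x\Lambda^{-a}\|_{\op}\le C\lambda$ whenever $a,b\in[0,1]$ and $a+b\ge s$. Applying this in one variable of a kernel, we obtain for such $a,b$
\begin{equation}\label{exch}
\|\Lambda^{-b}X_Z\|_{\HS}\le C\lambda\|\Lambda^aZ\|_{\HS},\qquad\|X_Z\Lambda^{-b}\|_{\HS}\le C\lambda\|Z\Lambda^a\|_{\HS}.
\end{equation}

\subsection{Singular Values}

Let $\mu_1(Z)\ge\mu_2(Z)\ge\dots$ be the singular values of $Z$. We use the following standard facts \cite{Si} without further comment:
\begin{gather*}
\mu_{2j-1}(Y+Z)\le\mu_j(Y)+\mu_j(Z),\qquad\mu_{2j-1}(YZ)\le\mu_j(Y)\mu_j(Z),\\
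\sum_{j\le n}\mu_j(Z_1\cdots Z_k)\le\sum_{j\le n}\mu_j(Z_1)\cdots\mu_j(Z_k).
\end{gather*}
Each sum $\sum_{j\le n}\mu_j$ is a norm. In particular, bounds of the form $\mu_j\le Cj^{-a}$ with $0<a<1$ are preserved under integration in time. Cwikel's inequality \cite{Cw} gives
\begin{equation}\label{cwikel}
\mu_j(f\Lambda^{-3/r})\le C\|f\|_r\,j^{-1/r}\qquad(2<r<\infty).
\end{equation}
By \eqref{energy}, $\|\Lambda f\|\le C(N/j)^{1/2}\|f\|$ on a subspace of $\ran p$ of codimension $j-1$. Interpolation and the min-max principle give
\begin{equation}\label{svp}
\mu_j(\Lambda^ap)\le C(N/j)^{a/2}\qquad(0\le a\le1).
\end{equation}
The same holds for $\tilde p$.

\subsection{The Mean-field Flow}

From now until Section~\ref{sec:two} we assume $s<6/5$. The size of the field fluctuations is measured by
\[
W=\lambda\big(|\cdot|^{-2s}*\rho\big)^{1/2},\qquad\eta(t)=\|W\|_\infty.
\]
We have $\|v_xp\|_{\HS}\le W(x)$. By HLS and \eqref{energy},
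\begin{equation}\label{Wrho}
\int W^2\rho\le C\lambda^2\|\rho\|_{1/\beta}^2\le C.
\end{equation}

\begin{lemma}\label{lem:flow}
\begin{enumerate}[(a)]
\item The operators $V$, $V_{\tilde p}$, $X$, $U$ and $\tilde U$ have norm at most $C$ on $H^a$, $0\le a\le1$.
\item Let $g_1^t,\dots,g_n^t$ be orthonormal solutions of $i\partial_tg=hg$. Then
\[
\int\|\rho_g\|_3\,dt\le Cn,\qquad\int\|\rho_g\|_{3/2}\,dt\le Cn^{5/6},\qquad\int\|\rho_g\|_\infty\,dt\le C\Big(\sum_j\|g_j^0\|_{H^1}^2\Big)^{3/4}.
\]
\item We have $\|\eta\|_{L^2(0,T)}\le CN^{-1/2}$ if $s<3/5$, and $\|\eta\|_{L^2(0,T)}\le C\lambda N^{3/8}$ if $s\ge3/5$. In both cases $\|\eta\|_{L^2(0,T)}\le CN^{-1/6}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{field}, $\||v|*\rho\|_\infty\le C$. Since $|p(x,y)|^2\le\rho(x)\rho(y)$, Cauchy-Schwarz gives $\|X\|_{\op}\le C$ as well. HLS with the kernel $|x|^{-s-1}$ gives
\[
\|(\nabla V)f\|+\big\|\rho^{1/2}\big(|\nabla v|*(\rho^{1/2}|f|)\big)\big\|\le C\lambda\|\rho\|_{1/\beta}\|f\|_6\le C\|f\|_{H^1}.
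\]
The remaining part of $\nabla Xf$ is $X_{\nabla p}f$. By \eqref{exch} and \eqref{svp},
\[
\|X_{\nabla p}\Lambda^{-1}\|_{\HS}\le C\lambda\|\nabla p\|_{\HS}\|p\Lambda^{1/5}\|_{\op}\le C\lambda N^{3/5}\le C.
\]
So $V$ and $X$, and likewise $V_{\tilde p}$, are bounded on $L^2$ and $H^1$. Duhamel's formula and interpolation give the rest.

(b) The endpoint Strichartz estimate \cite{KT} is $\|e^{it\Delta}f\|_{L^2_tL^6_x}\le C\|f\|$. By (a) and Duhamel's formula,
\[
\|g_j\|_{L^2_tL^6_x}\le C,\qquad\|\nabla g_j\|_{L^2_tL^6_x}\le C\|g_j^0\|_{H^1}.
\]
Summing the square of the first bound proves the first claim.

For the second claim, view $g^t$ as an operator $\mathbb C^n\to L^2$. The Strichartz inequality for orthonormal functions \cite[Thm.~1]{FLLS}, with the density in $L^2_tL^{3/2}_x$, says that
\[
\|e^{it\Delta}f\|_{L^4_tL^3_x(\mathbb C^n)}\le C\|f\|_{\mathfrak S^{12/5}}
\]
for every such operator $f$, where $\mathfrak S^r$ is the Schatten class. Both $g^0$ and $(V-X)g^\tau$ have $\mathfrak S^{12/5}$ norm at most $Cn^{5/12}$. Duhamel's formula gives $\|\rho_g\|_{L^2_tL^{3/2}_x}\le Cn^{5/6}$.

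For the third claim, let $\Pi$ be a mollification at length $1/k$. Bessel's inequality gives $\sum_j|\Pi g_j(x)|^2\le Ck^3$. Morrey's inequality gives $\|(1-\Pi)g_j\|_\infty\le Ck^{-1/2}\|\nabla g_j\|_6$. Hence $\int\|\rho_g\|_\infty dt\le Ck^3+Ck^{-1}\sum_j\|g_j^0\|_{H^1}^2$, and we optimize in $k$.

(c) For $s<3/5$ use \eqref{field} with $a=2s$. For $s\ge3/5$ we have $|x|^{-2s}\le|x|^{-12/5}1_{|x|\le1}+|x|^{-1}$. Thus $\eta^2\le C\lambda^2(\|\rho\|_\infty+N^{2/3})$, and (b) applies.
\end{proof}

\section{Proof of the Counting Estimates}\label{sec:count}

\subsection{Normal Ordering}

We work in the fermionic Fock space, with $a(f)=\int\overline{f(x)}a_x\,dx$ and second quantization $\dG$. Put
\[
b_x=\int q(x,y)a_y\,dy,\qquad c_x^*=\int p(x,y)a_y\,dy,\qquad M=1+\int(b_x^*b_x+c_x^*c_x)\,dx.
\]
Then $a_x=b_x+c_x^*$ and $\|c_x\|_{\op}^2=\rho(x)$. Both $b_x$ and $c_x$ annihilate $\Omega^t=\bigwedge_j\varphi_j^t$. On the $N$-particle space, $M=2\cN+1$. The operators in the estimates below are finite sums of terms that change $M$ by a fixed amount, so powers of $M$ can be moved through them at the cost of a constant.

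For $e\in\{b,c\}$ we have the dual inequalities
\begin{equation}\label{basic}
\int\|M^{-1/2}e_x\phi\|^2dx\le\|\phi\|^2,\qquad\Big\|\int e_x^*\phi(x)\,dx\Big\|^2\le\int\|M^{1/2}\phi(x)\|^2dx.
\end{equation}
We also use the standard bound (see \cite{BPS})
\begin{equation}\label{pair}
\|\dG(pZq)\phi\|+\|\dG(pZq)^*\phi\|\le C\|pZq\|_{\HS}\|M^{1/2}\phi\|.
\end{equation}
The fluctuation of the field at $x$ is $F_x=\dG(v_x)-V(x)=E_x+B_x$, where
\[
B_x=\int v_x(y)b_y^*b_y\,dy,\qquad E_x=D_x+D_x^*-\int v_x(y)c_y^*c_y\,dy,\qquad D_x=\dG(pv_xq).
\]
By \eqref{basic} and \eqref{pair},
\begin{equation}\label{EB}
\|E_x\phi\|\le CW(x)\|M\phi\|,\qquad\|B_x\phi\|^2\le\int v(x-y)^2\|M^{1/2}b_y\phi\|^2dy.
\end{equation}
Since $b_y$ anticommutes with $c_x$, it follows that for every function $\varrho\ge0$
\begin{gather}
\int\varrho(x)\|F_x\phi\|^2dx\le C\Big(\int W^2\varrho+\|v^2*\varrho\|_\infty\Big)\|M\phi\|^2,\label{F1}\\
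\int\Big(\|F_xc_x\phi\|^2+\|E_xb_x\phi\|^2+\rho(x)\|B_x\phi\|^2\Big)dx\le C\eta^2\|M^{3/2}\phi\|^2.\label{F2}
\end{gather}

Wick's theorem relative to $\Omega^t$ gives $H=\dG(h)+\mathcal E(t)+G$, with a real number $\mathcal E(t)$ and
\begin{equation}\label{G}
G=\frac12\int\big(b_x^*F_xb_x-c_x^*F_xc_x+b_x^*c_x^*F_x+F_xc_xb_x\big)dx.
\end{equation}
We write $G=G_0+\sum_{i=1,2}(G_i+G_i^*)$, where $G_i$ raises $\cN$ by $i$. Explicitly,
\[
G_1=\int(b_x^*D_x^*b_x-c_x^*D_x^*c_x)\,dx,\qquad G_2=\frac12\int b_x^*c_x^*D_x^*\,dx.
\]
From \eqref{basic}, \eqref{pair} and \eqref{Wrho} we get
\begin{equation}\label{G12}
\|G_1\phi\|\le C\eta\|M^{3/2}\phi\|,\qquad\|G_2\phi\|\le C\|M\phi\|.
\end{equation}

Finally, $[a_x,H]=-\Delta_xa_x+\dG(v_x)a_x$ and $[F_x,c_x^*]=-\int X(x,y)a_y\,dy$. For $f^t=U(t,0)f$ this gives
\begin{equation}\label{heis}
i\partial_t\big(e^{itH}a(f^t)e^{-itH}\big)=e^{itH}R(f^t)e^{-itH},
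\end{equation}
where $R(f)=\int\overline{f(x)}R_x\,dx$ and $R_x=F_xb_x+c_x^*F_x$.

\subsection{Proof of Proposition~\ref{prop:count}}

Since $i\partial_tp=[h,p]$, every weight $w$ satisfies $\partial_t\la\psi,w(\cN)\psi\ra=i\la\psi,[G,w(\cN)]\psi\ra$. Let $P_k$ project onto $\cN=k$. The modulus of this derivative is at most
\[
2\sum_{i=1,2}\sum_k|w(k+i)-w(k)|\,\|G_iP_k\|_{\op}\|P_{k+i}\psi\|\,\|P_k\psi\|.
\]
Choose $w(k)=\min\{k+1,N^{1/3}\}^{3m}$. The increments $w(k+i)-w(k)$ are at most $C_mw(k)/(k+1)$, and they vanish for $k+1\ge N^{1/3}$. By \eqref{G12},
\[
\partial_t\la\psi,w(\cN)\psi\ra\le C_m(1+N^{1/6}\eta)\la\psi,w(\cN)\psi\ra.
\]
Lemma~\ref{lem:flow}(c) and Gronwall's lemma give $\la\psi,w(\cN)\psi\ra\le C_m$. As $k^m\le w(k)$ for $0\le k\le N$, this proves \eqref{moments}.

Let $y(t)$ be the norm of the part of $\psi^t$ with odd $\cN$. Only $G_1$ and $G_1^*$ change the parity of $\cN$. Hence $\partial_ty^2\le C\eta y$ by \eqref{G12} and \eqref{moments}, and so $y\le C\int\eta\,dt$. The operator $\dG(pZq)$ changes the parity, and \eqref{pair} gives
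\[
\|q\gamma p\|_{\tr}=\sup_{\|Z\|_{\op}\le1}|\la\psi,\dG(pZq)\psi\ra|\le CN^{1/2}y.
\]
The blocks $q\delta q$ and $-p\delta p$ are nonnegative, and each has trace $\la\psi,\cN\psi\ra$. Therefore $\|\delta\|_{\tr}\le C+CN^{1/2}\int\eta\,dt$. Lemma~\ref{lem:flow}(c) completes the proof.\qed

\section{Proof of the Rate for the Hartree Equations}\label{sec:hartree}

For $0<\theta\le1/6$ define the unitarily invariant norm
\[
\|Z\|_{(\theta)}=\max_{1\le n\le N}(N/n)^\theta\sum_{j\le n}\mu_j(Z).
\]
It dominates the trace norm on operators of rank at most $N$. If $Z=Zp$, then $\sum_{j\le n}\mu_j(Z)$ is the maximum of $|\tr JZ|$ over
\begin{equation}\label{J}
J=\sum_{j=1}^n|f_j\ra\la g_j|,\qquad(f_j)\subset\ran p\text{ orthonormal},\quad(g_j)\text{ orthonormal}.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $s<1+6\theta/5$. There is $r>5/(2\theta)$ with the following property. If $J=pJ$ has rank at most $n\le N$ and $\|J\|_{\op}\le1$, then
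\begin{equation}\label{VJ}
\|\rho_J\|_{3/2}\le CN^{1/2}n^{1/6},\qquad|V_J|\le C(n/N)^{1/6}(1+\Psi)
\end{equation}
for some $\Psi\ge0$ with $\|\Psi\|_r^r\le N$. If in addition $Z$ equals $Zp$, $pZ$ or $\tilde pZ$, then
\begin{equation}\label{linear}
|\tr JV_Z|\le C(n/N)^{1/6}\|Z\|_{(\theta)}.
\end{equation}
In particular, $\|V_Zp\|_{(\theta)}\le C\|Z\|_{(\theta)}$ for such $Z$.
\end{lemma}

\begin{proof}
For $f\in L^3$, \eqref{cwikel} and \eqref{svp} give
\[
|\tr fJ|=|\tr(f\Lambda^{-1})(\Lambda p)J|\le C\|f\|_3\sum_{j\le n}j^{-1/3}(N/j)^{1/2}\le C\|f\|_3N^{1/2}n^{1/6}.
\]
This is the first bound in \eqref{VJ}. Choose $s_1$ with $\max\{1,s\}<s_1<1+6\theta/5$, and let $r=3/(s_1-1)$. We have $|v|\le N^{-1}+N^{s_1/3-1}|x|^{-s_1}$ and $\|\rho_J\|_1\le n$. By HLS,
\[
N^{s_1/3-1}\big\||\cdot|^{-s_1}*|\rho_J|\big\|_r\le CN^{1/r}(n/N)^{1/6},
\]
which gives the second bound.

Writing $\Psi p=(\Psi\Lambda^{-3/r})(\Lambda^{3/r}p)$, we find $\mu_j(\Psi p)\le C(N/j)^{5/(2r)}$, and likewise for $\tilde p$. Also $\mu_j(Z)\le j^{-1}(j/N)^\theta\|Z\|_{(\theta)}$. Hence
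\[
|\tr JV_Z|=|\tr V_JZ|\le C(n/N)^{1/6}\|Z\|_{(\theta)}\sum_{j\le N}j^{-1}(j/N)^{\theta-5/(2r)}.
\]
The last sum is bounded because $\theta>5/(2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $\Phi,\tilde\Phi:\mathbb C^N\to L^2$ be the isometries with columns $\varphi_j$ and $\tilde\varphi_j$. With $\Xi=\Phi-\tilde\Phi$ we have
\[
p-\tilde p=\Xi\Phi^*+\tilde\Phi\Xi^*,\qquad\Xi^t=-i\int_0^t\tilde U(t,\tau)(V_{p-\tilde p}-X)\Phi^\tau\,d\tau.
\]
Lemma~\ref{lem:linear} with $\theta=1/6$ gives $\|V_{p-\tilde p}\Phi\|_{(1/6)}\le C\|\Xi\|_{(1/6)}$. By \eqref{exch} and \eqref{svp},
\[
\sum_{j\le n}\mu_j(X\Phi)\le C\|X\Lambda^{-1/5}\|_{\HS}\Big(\sum_{j\le n}(N/j)^{1/5}\Big)^{1/2}\le C\lambda N(n/N)^{2/5}.
\]
Gronwall's lemma yields $\|\Xi^t\|_{(1/6)}\le C\lambda Nt$, and so
\begin{equation}\label{HvsHF}
\|p^t-\tilde p^t\|_{\tr}+\|V_{p^t-\tilde p^t}\,p^t\|_{\tr}\le C\lambda Nt.
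\end{equation}
Together with Proposition~\ref{prop:count} this proves the claim.
\end{proof}

\section{Proof of the Rate for the Hartree-Fock Equations}\label{sec:hf}

By Proposition~\ref{prop:count}, it remains to prove Theorem~\ref{thm:upper}(b) for $3/5\le s<11/10$. We assume this throughout the section and use \eqref{moments} freely. In this range $\lambda\le N^{-19/30}$. Since $1<3/(4-2s)<5/3$, HLS gives
\begin{equation}\label{W6}
\|W\|_6^2\le C\lambda^2\|\rho\|_{3/(4-2s)}\le CN^{-2/3}.
\end{equation}

\subsection{Two Auxiliary Estimates}

We identify a square integrable function $Y$ on $\R^3$ with values in Fock space with the operator $\phi\mapsto\la\phi,Y(\cdot)\ra$ from the conjugate Fock space to $L^2(\R^3)$. This defines $\mu_j(Y)$ and $\|Y\|_{\op}$. The $L^2$ norm $\|Y\|$ is the Hilbert-Schmidt norm of this operator. Given $J$ as in \eqref{J}, put
\[
\hat c_x=\sum_j\overline{g_j(x)}\,a^*(f_j),\qquad\hat b_x=\sum_jf_j(x)\,a(g_j).
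\]
Then $\|\hat c_x\|_{\op}^2=\rho_g(x)$ and $\|\hat b_x\|_{\op}^2=\rho_f(x)\le\rho(x)$. For $J=p$ we have $\hat c_x=c_x$.

\begin{lemma}\label{lem:aux}
\begin{enumerate}[(a)]
\item Let $Y(x)=\hat c_x^*E_x\psi$. Then $\|Y(x)\|\le CW(x)\rho_g(x)^{1/2}$ and $\|W^{-1}Y\|_{\op}\le C$. This remains true if $v$ is replaced in $E_x$ by a real function of smaller modulus.
\item For $0\le a<1$,
\[
\iint|x-y|^{-2a}\|M^{1/2}b_yb_x\psi\|^2\,dx\,dy\le CN^a.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound follows from \eqref{EB}. Choose orthonormal bases of $\ran q$ and $\ran p$, the latter containing the $f_j$. In these bases $E_x=\sum_\nu z_\nu(x)Q_\nu$. Here $Q_\nu$ runs over the monomials $b_k^*c_l^*$, $c_lb_k$, $c_k^*c_l$, and $\sum_\nu|z_\nu(x)|^2\le2W(x)^2$. Cauchy-Schwarz in $\nu$ and the orthonormality of the $g_j$ give
\[
\int W^{-2}|\la\phi,Y(x)\ra|^2dx\le2\sum_{\nu,j}|\la\phi,a(f_j)Q_\nu\psi\ra|^2.
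\]
The operator $a(f_j)=c_j^*$ creates a hole, so each $a(f_j)Q_\nu$ is a normal ordered monomial of degree three. Move its creation operators to $\phi$, each with a factor $M^{-1/2}$, and use \eqref{basic}. The sum is then at most $C\|\phi\|^2\|M^{3/2}\psi\|^2$.

(b) By Hardy's inequality in $x$, the integral is at most $C\la\psi,M^2\dG(q\Lambda^{2a}q)\psi\ra$. On the subspace $M=k$ use $\Lambda^{2a}\le z^a+z^{a-1}\Lambda^2$ with $z=Nk^{2/(1-a)}$. For some $m=m(a)$ this gives the bound
\[
CN^a\la\psi,M^m\psi\ra+CN^{a-1}\|\Lambda q\gamma^{1/2}\|_{\HS}^2.
\]
Finally, $\|\Lambda q\gamma^{1/2}\|_{\HS}\le\|\Lambda\gamma^{1/2}\|_{\HS}+\|\Lambda p\|_{\HS}\le CN^{1/2}$ by \eqref{energy}.
\end{proof}

\subsection{The Wave Function of an Excited Particle}

\begin{lemma}\label{lem:structure}
The function $u(x)=b_x\psi^t$ has a decomposition $u=u_1+u_2$ with
\begin{equation}\label{structure}
\mu_j(u_1)\le CN^{-1/12}j^{-5/12},\quad\mu_j(\Lambda^{1/2}u_1)\le CN^{1/6}j^{-2/3},\quad\|u_2\|\le CN^{-1/12}.
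\end{equation}
Moreover, $\|fu\|\le C$ for every function $f\ge0$ with $\int f^{60}\le N$.
\end{lemma}

\begin{proof}
Let $\mathcal U(t,\tau)=U(t,\tau)\otimes e^{-i(t-\tau)H}$. By \eqref{heis} and $u^0=0$,
\[
u^t=-i\int_0^t\mathcal U(t,\tau)\,q^\tau(R_x\psi^\tau)\,d\tau,
\]
where $U$ and $q^\tau$ act on the variable $x$. Using a smooth cutoff at the length $\ell=N^{-2/9}$, write $v=v^{\lo}+v^{\hi}$. Here $v^{\lo}$ vanishes for $|x|\le\ell$ and $v^{\hi}$ vanishes for $|x|\ge2\ell$. Since $1/2<s<11/10$,
\begin{equation}\label{split}
\|\nabla v^{\lo}\|_2^2\le C\lambda^2\ell^{1-2s}\le CN^{-1},\qquad\|v^{\hi}\|_2^2\le C\lambda^2\ell^{3-2s}\le CN^{-13/9}.
\end{equation}
Split $E_x=E_x^{\lo}+E_x^{\hi}$ accordingly. Then $R_x\psi=S(x)+S'(x)+B_xu(x)$, where
\[
S(x)=c_x^*E_x^{\lo}\psi,\qquad S'(x)=c_x^*E_x^{\hi}\psi+c_x^*B_x\psi+E_xb_x\psi.
\]
Define $u_1=-i\int_0^t\mathcal U(t,\tau)q^\tau S^\tau d\tau$ and $u_2=u-u_1$.

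\emph{Singular values of $S$.} For $z>0$, H\"older's inequality and \eqref{W6} give
\[
\int_{W>z}W^2\rho\le\big(z^{-1}\|W\|_6^6\big)^{2/5}\|\rho\|_{5/3}\le Cz^{-2/5}N^{-1/5}.
\]
Split $S$ into its parts on $\{W\le z\}$ and $\{W>z\}$. Lemma~\ref{lem:aux}(a) with $J=p$ gives $\mu_j(S)\le Cz+Cj^{-1/2}z^{-1/5}N^{-1/10}$. With $z=N^{-1/12}j^{-5/12}$ we obtain
\begin{equation}\label{S1}
\mu_j(S)\le CN^{-1/12}j^{-5/12}.
\end{equation}

\emph{Regularity of $S$.} Let $W_1^2=|\nabla v^{\lo}|^2*\rho$ and $\rho_1=\sum_j|\nabla\varphi_j|^2$. By \eqref{split} and Young's inequality, $\|W_1\|_3\le CN^{-1/6}$. The product rule and \eqref{EB} give
\[
\|S(x)\|+\|\nabla S(x)\|\le C\big((\rho+\rho_1)^{1/2}W+\rho^{1/2}W_1\big)(x).
\]
The $L^{3/2}$ norm of the right side is at most $C(N^{1/2}\|W\|_6+N^{1/3}\|W_1\|_3)\le CN^{1/6}$.

Any vector valued $Y\in L^{3/2}$ is the product of the function $\|Y(x)\|^{1/4}\in L^6$ and a vector valued $L^2$ function. Hence \eqref{cwikel} gives $\mu_j(\Lambda^{-1/2}Y)\le C\|Y\|_{3/2}\,j^{-1/6-1/2}$. We apply this in the identity
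\[
\Lambda^{1/2}S=\Lambda^{-1}(\Lambda^{-1/2}S)-\Lambda^{-1}\nabla\cdot(\Lambda^{-1/2}\nabla S)
\]
and find $\mu_j(\Lambda^{1/2}S)\le CN^{1/6}j^{-2/3}$. By \eqref{svp} and \eqref{S1}, $\Lambda^{1/2}pS$ obeys the same bound. Therefore so does $\Lambda^{1/2}qS$. Since $U$ is bounded on $H^{1/2}$, integration in time gives the first two bounds in \eqref{structure}.

\emph{The remainder.} By \eqref{EB}, \eqref{F2} and \eqref{split},
\[
\|S'\|^2\le C\|v^{\hi}\|_2^2\|\rho\|_2^2+C\eta^2\le CN^{-4/9}\|\rho\|_\infty^{1/3}+C\eta^2.
\]
Lemma~\ref{lem:flow} gives $\int\|S'\|^2dt\le CN^{-1/6}$. Now $u_2=qu_2$, and $\int\la u(x),B_xu(x)\ra dx$ is real. Hence
\[
\partial_t\|u_2\|^2\le2\|u_2\|\|S'\|+2\Big|\int\la u_1(x),B_xu(x)\ra\,dx\Big|.
\]
In the last term, insert the definition of $B_x$ and use $|v|\le\lambda|x|^{-1/2}|x|^{1/2-s}$. By Cauchy-Schwarz, Hardy's inequality in $x$, \eqref{basic} and Lemma~\ref{lem:aux}(b), that term is at most
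\[
C\lambda\|\Lambda^{1/2}u_1\|N^{s/2-1/4}\le CN^{5s/6-13/12}\le CN^{-1/6}.
\]
Gronwall's lemma gives the third bound in \eqref{structure}.

\emph{The weighted bound.} For $z>0$ we have $f\le z+z^{-9}f^{10}$, and $\|f^{10}\|_6\le N^{1/6}$. By \eqref{cwikel} and \eqref{structure},
\[
\mu_{2j-1}(fu_1)\le z\mu_j(u_1)+Cz^{-9}N^{1/3}j^{-5/6}.
\]
Choose $z=\max\{1,(N/j)^{1/24}\}$. The right side is at most $Cj^{-1/2}(j/N)^{1/24}$ for $j\le N$, and at most $CN^{1/6}j^{-2/3}$ for $j>N$. Thus $\|fu_1\|\le C$.

Next, $\|u\|\le C$ and $\|\Lambda u\|=\|\Lambda q\gamma^{1/2}\|_{\HS}\le CN^{1/2}$. Together with \eqref{structure} this gives $\|\Lambda^{1/2}u_2\|\le CN^{1/4}$. By Sobolev's inequality and interpolation,
\[
\|fu_2\|\le C\|f\|_{60}\|u_2\|^{9/10}\|\Lambda^{1/2}u_2\|^{1/10}\le CN^{-1/30}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}(b)}

We have $\delta=\delta p+(q\delta p)^*+q\gamma q$ and $\tr q\gamma q\le C$. It therefore suffices to bound $\Gamma(t)=\|\delta^tp^t\|_{(1/12)}$.

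Fix $t$, $n\le N$ and $J$ as in \eqref{J} at time $t$. Evolve $f_j$ and $g_j$ with $U(\tau,t)$, so that $J$ has the form \eqref{J} at all times $\tau$. Then $\tr Jp$ is constant. Writing $\la\cdot\ra$ for the expectation in $\psi^\tau$, we get from \eqref{heis}
\[
i\partial_\tau\tr J\delta=\int\la\hat c_xR_x-R_x^*\hat b_x\ra\,dx.
\]
We reorder the operators with the identities
\[
\{\hat c_x,c_x^*\}=\rho_J(x),\qquad\{c_x,\hat b_x\}=\rho_{Jp}(x),\qquad[\hat c_x,F_x]=-\int X_J(y,x)a_y^*\,dy.
\]
Since $\la F_x\ra=V_\delta(x)$, the result is $i\partial_\tau\tr J\delta=(I)+(II)+(III)+(IV)$, where
\begin{align*}
(I)&=\tr JqV_\delta,&(III)&=\int\la F_x\hat b_xc_x-b_x^*F_x\hat b_x-c_x^*F_x\hat c_x\ra\,dx,\\
(II)&=-\tr X_J\delta,&(IV)&=\int\la F_x\hat c_xb_x\ra\,dx.
\end{align*}

\textbf{Term $(I)$.} Apply Lemma~\ref{lem:linear} to $Jq$ with $\theta=1/12$. This is allowed because $s<11/10$. By \eqref{linear}, the parts $\delta p$ and $(q\delta p)^*$ contribute at most $C(n/N)^{1/6}\Gamma$. The part $q\gamma q$ contributes $\int V_{Jq}(x)\|u(x)\|^2dx$. In \eqref{VJ} we have $r>30$, so $\Psi\le1+f^2$ with $f=\Psi^{r/60}$. Lemma~\ref{lem:structure} applies to this $f$, and
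\[
|(I)|\le C(n/N)^{1/6}(1+\Gamma).
\]

\textbf{Term $(II)$.} Since $0\le\gamma\le1$, we have $\|\delta\|_{\HS}^2\le2\la\cN\ra\le C$. Also $\|\delta\Lambda\|_{\HS}\le CN^{1/2}$. By \eqref{exch} and interpolation,
\[
|(II)|\le C\lambda\|\Lambda J\|_{\HS}\|\delta\Lambda^{1/10}\|_{\HS}\le C\lambda N^{11/20}\le CN^{-1/12}.
\]

\textbf{Term $(III)$.} The functions $c_x\psi$, $b_x\psi$ and $\hat c_x\psi$ have $L^2$ norm at most $\la\cN\ra^{1/2}$. By Cauchy-Schwarz,
\[
|(III)|^2\le C\int\Big(\rho_f(x)\|F_x\psi\|^2+\|F_x\hat b_x\psi\|^2+\|F_xc_x\psi\|^2\Big)dx\le C\int W^2\rho_f+C\eta^2.
\]
We used \eqref{F1} for the first summand and \eqref{F2} for the third. For the second we used \eqref{EB} and the fact that $\hat b_x$ anticommutes with $b_y$. By \eqref{W6} and \eqref{VJ}, applied to $\sum_j|f_j\ra\la f_j|$, we have $\int W^2\rho_f\le C(n/N)^{1/6}$. Hence
\[
|(III)|\le C(n/N)^{1/12}+C\eta.
\]

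\textbf{Term $(IV)$.} Split $F_x=B_x+E_x$. The contribution of $B_x$ is at most
\[
\iint|v(x-y)|\,\rho_g(x)^{1/2}\|b_y\psi\|\,\|b_yb_x\psi\|\,dx\,dy\le C\lambda N^{1/10}\big\||\cdot|^{2/5-2s}*\rho_g\big\|_\infty^{1/2},
\]
by Cauchy-Schwarz and Lemma~\ref{lem:aux}(b) with $a=1/5$. As $0<2s-2/5<2$, the convolution is at most $C(n+\|\rho_g\|_3)$. By Lemma~\ref{lem:flow}(b), the time integral of this contribution is at most $C\lambda N^{1/10}n^{1/2}\le C(n/N)^{1/2}$.

The contribution of $E_x$ is $\la Y,u_1\ra+\la Y,u_2\ra$, with $Y$ from Lemma~\ref{lem:aux}(a). That lemma gives $\mu_j(W^{-1}Y)\le C\min\{1,(n/j)^{1/2}\}$. By \eqref{cwikel}, \eqref{W6} and \eqref{structure},
\begin{align*}
|\la Y,u_1\ra|&\le\sum_j\mu_j(W^{-1}Y)\,\mu_j(W\Lambda^{-1/2})\,\mu_j(\Lambda^{1/2}u_1)\\
&\le CN^{-1/6}\sum_j\min\{1,(n/j)^{1/2}\}\,j^{-5/6}\le C(n/N)^{1/6}.
\end{align*}
Moreover,
\[
|\la Y,u_2\ra|\le CN^{-1/12}\Big(\int W^2\rho_g\Big)^{1/2}\le CN^{-5/12}\|\rho_g\|_{3/2}^{1/2}.
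\]
By Lemma~\ref{lem:flow}(b), the time integral of this is at most $C(n/N)^{5/12}$.

We now add the four terms and use $\delta^0=0$ and $N^{-1/12}\le(n/N)^{1/12}$. This gives
\[
|\tr J\delta^t|\le C(n/N)^{1/12}\Big(1+\int_0^t\Gamma\,d\tau\Big).
\]
Maximizing over $J$ and $n$ yields $\Gamma(t)\le C+C\int_0^t\Gamma\,d\tau$. Hence $\Gamma\le C$.\qed

\section{Proof of the Lower Bounds}\label{sec:lower}

In this section $T=1$.

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

Let $\phi\in C_c^\infty(\{|x|<1/2\})$ be real and normalized. Put $w=|\cdot|^{-s}*\phi^2$ and $\zeta=(w-\la\phi,w\phi\ra)\phi$. Then $\zeta$ is smooth and orthogonal to $\phi$. It is nonzero, because $\int\phi^2\,x\cdot\nabla w=-\frac s2\int\phi^2w\ne0$.

For distinct $z_1,\dots,z_N\in\mathbb Z^3$ let
\[
\varphi_j^0=\phi(\cdot-z_j),\qquad g_j^t=\tilde U(t,0)\frac{\zeta(\cdot-z_j)}{\|\zeta\|},\qquad Z^t=\sum_j|g_j^t\ra\la\varphi_j^t|.
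\]
The $g_j^t$ are orthonormal and $\tilde p^tg_j^t=0$. Hence $m(t)=\sum_j\la g_j^t,\varphi_j^t\ra$ satisfies
\[
m(0)=0,\qquad|m(t)|\le\|p^t-\tilde p^t\|_{\tr},\qquad i\partial_tm=\tr Z^*V_{p-\tilde p}-\tr Z^*X.
\]
The first trace is $O(\lambda Nt)$ by \eqref{HvsHF}. At $t=0$ the supports are disjoint, so $X\varphi_j^0=(v*|\varphi_j^0|^2)\varphi_j^0$. Therefore $\tr Z^*X=\pm\lambda N\|\zeta\|$ at $t=0$, up to a relative error that vanishes as $\varepsilon\to0$.

By Lemma~\ref{lem:flow}(a), $\|U(t,0)f-f\|\le Ct^{1/2}\|f\|_{H^1}$, and likewise for $\tilde U$. So for $Y=p$ and $Y=Z$ we have $\|Y^t-Y^0\|_{\HS}\le C(tN)^{1/2}$ and $\|\Lambda Y^t\|_{\HS}\le CN^{1/2}$. Interpolation gives $\|\Lambda^{3/5}(Y^t-Y^0)\|_{\HS}\le Ct^{1/5}N^{1/2}$. By \eqref{exch} with $a=b=3/5$, the trace $\tr Z^*X$ differs from its initial value by at most $C\lambda Nt^{1/5}$.

It follows that $\|p^t-\tilde p^t\|_{\tr}\ge c\lambda Nt$ for small $t$. Since $\dHF(t)=o(\lambda)$ by Proposition~\ref{prop:count}, the claim follows.\qed

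\subsection{Proof of Theorem~\ref{thm:lower}(b)}

\textbf{The initial data.} Let $n=\lfloor NK^{-6/5}\rfloor$, $m=N-n\ge N/2$ and $\ell=N^{1/3}/K$. Using bumps with disjoint supports, choose two real orthonormal families in $C_c^\infty(\{|x|<\ell\})$,
\[
\chi_1,\dots,\chi_m\ \text{ with }\ \|\chi_j\|_{H^1}\le CK,\qquad\xi_1,\dots,\xi_n\ \text{ with }\ \|\xi_k\|_{H^1}\le CK^{3/5}.
\]
For a unit vector $e\in\R^3$ put
\[
\xi_k^\pm=2^{-1/2}\big(\xi_k(\cdot-2\ell e)\pm\xi_k(\cdot-7\ell e)\big).
\]
Let $\phi_1,\dots,\phi_m$ be the unitary dilations, by a large factor $L$, of a fixed real orthonormal family in $C_c^\infty(\R^3\setminus\{0\})$. With $\sin\vartheta=1/K$ and $0<\vartheta\le\pi/6$, set
\[
\varphi_j=\cos\vartheta\,\phi_j+\sin\vartheta\,\chi_j,\qquad\omega_j=-\sin\vartheta\,\phi_j+\cos\vartheta\,\chi_j.
\]
The initial orbitals are $\varphi_1,\dots,\varphi_m,\xi_1^+,\dots,\xi_n^+$. For large $L$ they are orthonormal and satisfy \eqref{kin} with $A$ independent of $K$. The vectors $\omega_j$ and $\xi_k^-$ lie in $\ran q^0$.

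A time index on any of these functions means evolution with $U$. The symbol $o(1)$ refers to the limit $L\to\infty$ followed by $N\to\infty$, at fixed $K$. Constants depend on $K$ only when this is indicated.

\textbf{Step 1: a positivity identity.} Let $a_t(f)=e^{itH}a(f^t)e^{-itH}$ and $Y_j=a_t(\chi_j)-a(\chi_j)$. Write $\Omega=\psi^0$.

For $f=e^{it\Delta}\phi_j$, Hardy's inequality gives $\sup_x\|v_xf\|\le C_NL^{-s}$. This supremum controls $\|(V-X)f\|$, up to a constant depending on $N$. On states with at most $N+1$ particles, it controls in the same way the norm of the commutator of $a(f)$ with the interaction. By Duhamel's formula, as $L\to\infty$,
\begin{equation}\label{decouple}
\|\phi_j^t-e^{it\Delta}\phi_j\|\to0,\qquad a_t(\phi_j)-a(\phi_j)\to0\ \text{ in norm on these states}.
\end{equation}
Since $a(\omega_j)\Omega=0=a^*(\varphi_j)\Omega$, we have
\[
a(\phi_j)\Omega=\cot\vartheta\,a(\chi_j)\Omega,\qquad a^*(\phi_j)\Omega=-\tan\vartheta\,a^*(\chi_j)\Omega.
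\]
Put $y_j=\la\chi_j^t,\gamma^t\phi_j^t\ra$. By the anticommutation relations,
\[
y_j=\la\Omega,a_t(\phi_j)^*a_t(\chi_j)\Omega\ra=-\la\Omega,a_t(\chi_j)a_t(\phi_j)^*\Omega\ra.
\]
Up to errors that vanish as $L\to\infty$, it follows that
\[
\la\Omega,a^*(\chi_j)a_t(\chi_j)\Omega\ra=y_j\tan\vartheta,\qquad\la\Omega,a_t(\chi_j)a^*(\chi_j)\Omega\ra=y_j\cot\vartheta,
\]
and therefore
\[
\|Y_j\Omega\|^2+\|Y_j^*\Omega\|^2=2-\frac{2\operatorname{Re}y_j}{\sin\vartheta\cos\vartheta}.
\]
On the other hand, $\la\chi_j^t,p^t\phi_j^t\ra=\sin\vartheta\cos\vartheta$. Summing over $j$ gives
\begin{equation}\label{positivity}
\|\delta^t\|_{\tr}\ge-\operatorname{Re}\sum_j\la\chi_j^t,\delta^t\phi_j^t\ra\ge\frac1{4K}\sum_j\|Y_j^*\Omega\|^2-o(1).
\end{equation}
It remains to bound the $Y_j^*\Omega$ from below, which requires only first order perturbation theory.

\textbf{Step 2: the size of the perturbation.} Let $\kappa=K^{s-3/5}$. At each time, $\rho\le\rho'+2\rho_\phi$ with $\rho'=\rho_{\xi^+}+2K^{-2}\rho_\chi$. By Lemma~\ref{lem:flow}(a) and \eqref{lt},
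\[
\|\rho'\|_1\le Cn,\qquad\|\rho'\|_{5/3}\le CN^{3/5},\qquad\|\rho_\chi\|_{5/3}\le C(NK^2)^{3/5}.
\]
By \eqref{decouple} and the $H^1$ bound, $\phi_j^\tau\to0$ in $L^r$ for $2<r<6$ as $L\to\infty$. So by HLS, $\rho_\phi$ contributes $o(1)$ to $\int W^2\rho_\chi$. For $\rho'$ we use $|x|^{-2s}\le\ell^{-2s}(1+(\ell/|x|)^{12/5})$ and HLS. Together,
\[
\int W^2\rho_\chi\le C\lambda^2\ell^{-2s}\big(nN+\ell^{12/5}N^{6/5}K^{6/5}\big)+o(1)\le C\kappa^2.
\]
Now $R(\chi_j)^*=\int\chi_j(x)(b_x^*F_x+F_xc_x)\,dx$. We estimate the first part by \eqref{basic} and \eqref{F1}, and the second by Bessel's inequality and \eqref{F2}. For every Fock vector $\phi$ this gives
\begin{equation}\label{Rbound}
\sum_j\|R(\chi_j^\tau)^*\phi\|^2\le C\big(\kappa^2+\eta^2+\|v^2*\rho_\chi\|_\infty\big)\|M^2\phi\|^2.
\end{equation}
Here $\|v^2*\rho_\chi\|_\infty\le C\lambda^2(N+\|\rho_\chi\|_\infty)$. By Lemma~\ref{lem:flow}, the time integrals of the last two terms in the bracket are $o(1)$.

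\textbf{Step 3: test vectors.} Define the unit vectors
\[
\Theta_j^\tau=n^{-1/2}\sum_ka^*(\omega_j^\tau)\,a^*(\xi_k^{-,\tau})\,a(\xi_k^{+,\tau})\,\Omega^\tau.
\]
They satisfy $M\Theta_j=4\Theta_j$. Like $\Omega^\tau$, they evolve with the generator $\dG(h)$. We estimate the four terms of \eqref{G} with \eqref{basic}, \eqref{EB}--\eqref{F2} and \eqref{Wrho}, the last term by duality. This gives
\[
\|G\Theta_j\|\le C(1+\eta)+C\Big(\iint v(x-y)^2\|b_yb_x\Theta_j\|^2dx\,dy\Big)^{1/2}\le C(1+\eta)+C_K\lambda.
\]
In the last step we used HLS, Sobolev's inequality and
\[
\|b_yb_x\Theta_j\|^2=n^{-1}\sum_k|\omega_j(x)\xi_k^-(y)-\xi_k^-(x)\omega_j(y)|^2.
\]
Also $\|G\Omega^\tau\|=\|G_2\Omega^\tau\|\le C$. Let $\mathcal V^\tau=\exp(-i\tau H+i\int_0^\tau\mathcal E)$. Duhamel's formula gives
\[
\|\mathcal V^\tau\Theta_j^0-\Theta_j^\tau\|\le C\tau+o(1),\qquad\|\mathcal V^\tau\Omega-\Omega^\tau\|\le C\tau.
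\]
By \eqref{moments} and interpolation, $\|M^2(\mathcal V^\tau\Omega-\Omega^\tau)\|\le C\tau^{1/2}$. From \eqref{heis} and \eqref{Rbound} we obtain
\begin{equation}\label{firstorder}
\sum_j\la\Theta_j^0,Y_j^*\Omega\ra=i\int_0^t\sum_j\la\Theta_j^\tau,R(\chi_j^\tau)^*\Omega^\tau\ra\,d\tau+N^{1/2}\kappa\big(O(t^{3/2})+o(1)\big).
\end{equation}

\textbf{Step 4: the main term.} Let $Z_1=\sum_j|\chi_j^\tau\ra\la\omega_j^\tau|$ and $Z_2=\sum_k|\xi_k^{+,\tau}\ra\la\xi_k^{-,\tau}|$. Since $R_x^*\Omega^\tau=b_x^*D_x^*\Omega^\tau$, the integrand in \eqref{firstorder} equals
\[
n^{-1/2}\big(\mathcal I(\tau)-\tr Z_2X_{Z_1}\big),\qquad\mathcal I(\tau)=\int\rho_{Z_1}\,(v*\rho_{Z_2}).
\]
By \eqref{exch}, $|\tr Z_2X_{Z_1}|\le C_K\lambda N=o(N)$.

At $\tau=0$ we have $\rho_{Z_1}=\cos\vartheta\,\rho_\chi$. The density $\rho_{Z_2}$ has a positive and a negative part, each of mass $n/2$. Distances from the support of $\rho_\chi$ are at most $4\ell$ for the positive part and at least $5\ell$ for the negative part. Therefore
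\[
|\mathcal I(0)|\ge c\lambda\ell^{-s}nm\ge c\,(nN)^{1/2}\kappa.
\]

We claim that $\mathcal I(\tau)=\mathcal I(0)+o(N)$. By \eqref{exch}, $\|X\Lambda^{-1}\|_{\op}\le C\lambda N^{1/2}$. So for bounded Lipschitz functions $f$ and $i=1,2$,
\[
|\partial_\tau\tr fZ_i|=|\tr[f,\Delta+X]Z_i|\le C_KN\big(\|\nabla f\|_\infty+\lambda N^{1/2}\|f\|_\infty\big).
\]
For $\sigma>0$, truncate $|v|$ at the height $\sigma^{-s}/N$. The truncated potential has gradient at most $C_\sigma N^{-4/3}$, so its contribution to $\mathcal I$ changes by $o(N)$. The rest of $v$ is supported in $|x|\le\sigma N^{1/3}$. By \eqref{lt} we have $\|\rho_{Z_2}\|_{5/3}\le CN^{3/5}$, so by H\"older's inequality the rest contributes at most $C\sigma^{6/5-s}N$. Letting $\sigma\to0$ proves the claim.

For $t\le t_0$, with $t_0$ independent of $K$, and for $N$ and then $L$ large, the modulus of \eqref{firstorder} is thus at least $ctN^{1/2}\kappa$. Cauchy-Schwarz gives $\sum_j\|Y_j^*\Omega\|^2\ge ct^2\kappa^2$. By \eqref{positivity},
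\[
\|\delta^t\|_{\tr}\ge c\,t^2K^{-1}\kappa^2=c\,t^2K^{2s-11/5}.
\]
This proves Theorem~\ref{thm:lower}(b).\qed

\section{Proof of the Result for $s<2$}\label{sec:two}

In this section $p$ denotes the Hartree projection, and $q$, $\rho$, $V$, $\cN$ refer to it. Let $\alpha(t)=N^{-1}\la\psi^t,\cN\psi^t\ra$. By \cite[Lemma~3.2]{PP}, $2\alpha\le\dH\le(8\alpha)^{1/2}$. We have
\begin{equation}\label{alphadot}
N\partial_t\alpha=-i\Big\la\psi,\Big[\sum_{i<j}v(x_i-x_j)-\dG(V),\dG(p)\Big]\psi\Big\ra.
\end{equation}
Write $v$ as a superposition of Gaussians,
\[
v(x)=\pm c_s\lambda\int_0^\infty e^{-(|x|^2+\varepsilon^2)/z^2}z^{-s-1}\,dz.
\]
Fix $\sigma\in[N^{-1/3},1]$ and put $\ell=\sigma N^{1/3}$. Let $v^{\hi}$ be the part with $z<\ell$, and let $v^{\lo}=\int\hat v(k)e^{ik\cdot x}dk$ be the rest. Then
\[
|v^{\hi}|\le C\sigma^{2-s}N^{-1/3}|x|^{-2},\qquad\int|k|^a|\hat v(k)|\,dk\le C\sigma^{-s}N^{-1}\ell^{-a}\quad(a=0,1,2).
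\]
The right side of \eqref{alphadot} is linear in $v$, so we can treat the two parts separately.

\emph{Short distances.} By \eqref{lt}, \eqref{energy} and HLS, each of the quantities
\[
\sum_{i\ne j}\la\psi,|v^{\hi}(x_i-x_j)|\psi\ra,\qquad\int(|v^{\hi}|*\rho)\rho,\qquad\int(|v^{\hi}|*\rho)\rho_\gamma
\]
is at most $C\sigma^{2-s}N$. For fermions, $\dG(Z)\le\tr Z$ when $Z\ge0$. Applying this at fixed $x_j$ gives
\[
\sum_{i\ne j}\la\psi,p_i|v^{\hi}(x_i-x_j)|p_i\psi\ra\le\int(|v^{\hi}|*\rho)\rho_\gamma.
\]
By Cauchy-Schwarz, $v^{\hi}$ contributes at most $C\sigma^{2-s}N$ to \eqref{alphadot}.

\emph{Long distances.} Let $Q_k=\dG(e^{ik\cdot x})-\tr(e^{ik\cdot x}p)$. For $v^{\lo}$, the first entry of the commutator in \eqref{alphadot} equals $\frac12\int\hat v(k)Q_k^*Q_k\,dk$ up to a constant. Its contribution is therefore at most
\[
\int|\hat v(k)|\,\|Q_k\psi\|\,\|[Q_k,\dG(p)]\psi\|\,dk.
\]
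By \eqref{pair}, the last norm is at most $CN(\alpha+N^{-1})^{1/2}$. Splitting $Q_k$ into its four blocks gives $\|Q_k\psi^0\|\le CN(\alpha(0)+N^{-1})^{1/2}$. Since $e^{ik\cdot x}$ commutes with all potentials, \eqref{energy} implies
\[
\partial_t\|Q_k\psi\|\le\|\dG([\Delta,e^{ik\cdot x}])\psi\|+|\tr[\Delta,e^{ik\cdot x}]p|\le CN(|k|+|k|^2).
\]

Combining the two parts, we find
\[
\partial_t\alpha\le C\sigma^{2-s}+C\sigma^{-s}\big(\alpha(0)^{1/2}+\ell^{-1}\big)(\alpha+N^{-1})^{1/2}.
\]
Gronwall's lemma gives
\[
\alpha(t)\le C\big(\sigma^{2-s}+\sigma^{-2s}\alpha(0)+\sigma^{-2s-2}N^{-2/3}\big).
\]
For $\sigma=\max\{\alpha(0)^{1/(2+s)},N^{-2/(3(4+s))}\}$ the right side is at most $C\sigma^{2-s}$. This proves Theorem~\ref{thm:two}.\qed

\end{document}
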